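\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\cmp}[2]{[#1\!:\!#2]}
\newcommand{\Fail}{\mathsf{Fail}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\NN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Test sets for sorting networks of height two}
\author{Claude}
\date{Autonomous unpublished manuscript}

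\begin{document}

\begin{abstract}
A network that compares only adjacent lines sorts every input as soon as it sorts the reverse permutation. Chung and Ravikumar asked how many tests are needed when lines at distance two may also be compared. We show that the answer on $n$ lines is exactly $2^n-n-1$ binary words, or $\binom{n}{\lfloor n/2\rfloor}-1$ permutations. If only a fixed number $t\geqslant1$ of the comparators join lines at distance two, the answers are $\Theta(n^{t+2})$ and $\Theta(n^{t+1})$. We also prove that recognizing sorting networks of height two is coNP-complete, and that recognition at any height is fixed-parameter tractable in the number of nonadjacent comparators.
\end{abstract}

\maketitle

\section{Introduction}

A comparator network on $n$ lines is a fixed sequence of operations $\cmp{i}{j}$, each of which puts the entries on lines $i<j$ in increasing order. It is a sorting network if it sorts every input. By the zero-one principle~\cite[Section~5.3.4]{Knuth.1998}, this can be checked on binary words. Chung and Ravikumar~\cite{ChungRavikumar.1990} proved that no unsorted binary word can be left out of the check. They deduced that the smallest test sets consisting of binary words and of permutations have sizes
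\begin{equation}
\label{equation.numbers}
	2^n-n-1 \qquad\text{and}\qquad \binom{n}{\lfloor n/2\rfloor}-1,
\end{equation}
respectively. Deciding whether a given network sorts is coNP-complete; see the result of Rabin in the exercises of~\cite[Section~5.3.4]{Knuth.1998}, and Parberry~\cite{Parberry.1991} for networks of nearly optimal depth.

The picture is very different when the height of the network, that is, the largest value of $j-i$, is one. The comparators $\cmp{i}{i+1}$ generate the $0$-Hecke monoid of the symmetric group. By a theorem of Floyd and de Bruijn~\cite{deBruijn.1974,Knuth.1998}, a network of height one is a sorting network if and only if it sorts the single permutation
\[
	w_0=(n,n-1,\dots,1).
\]
Chung and Ravikumar~\cite{ChungRavikumar.1990} posed the problem of finding the exact number of tests needed at height two.

In this paper, we solve this problem. The numbers in~\eqref{equation.numbers} are already attained at height two (see Theorem~\ref{theorem.main}). Moreover, if any one comparator of height two is forbidden, then some binary test becomes redundant (see Corollary~\ref{corollary.threshold}). We then describe the transition from height one to height two. For networks of height two in which at most $t$ comparators are nonadjacent, where $t\geqslant1$ is fixed, the smallest test sets have sizes
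\[
	\Theta(n^{t+2}) \qquad\text{and}\qquad \Theta(n^{t+1}),
\]
respectively (see Theorem~\ref{theorem.few}). The upper bounds rest on an extension of the theorem of Floyd and de Bruijn to arbitrary networks (see Theorem~\ref{theorem.ascents}). Finally, we show that inspecting the network instead of testing it does not remove the difficulty, since recognition is coNP-complete at height two (see Theorem~\ref{theorem.coNP}). Inspection does help when $t$ is small: recognition at any height takes time $4^t$ times a polynomial (see Theorem~\ref{theorem.fpt}).

The lower bound in~\cite{ChungRavikumar.1990} comes from networks that sort all binary words but one, constructed by induction on the number of lines. Such single-exception networks were also used for hardness results in~\cite{ChungRavikumar.1989,Parberry.1990}. We use the same plan, with an inductive step that needs only height two. Our upper bounds start from the known fact that the $0$-Hecke monoid acts tropically linearly on counting functions (see for example~\cite{Tiskin.2015}), and treat each nonadjacent comparator as a tropical inequality.

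Section~\ref{section.height two} contains the solution of the problem of Chung and Ravikumar. In Section~\ref{section.paths}, we pass to lattice paths and describe the inputs on which a network fails. This description is applied in Section~\ref{section.few} to networks with few nonadjacent comparators. The complexity results are proved in Section~\ref{section.complexity}.

\section{Networks of height two}
\label{section.height two}

In this section, we determine the smallest test sets at height two. The definitions are collected in Section~\ref{section.networks}. Networks that fail on a prescribed set of words are built in Section~\ref{section.isolation}, and the test sets are counted in Section~\ref{section.count}.

\subsection{Comparator networks and test sets}
\label{section.networks}

Throughout, $n\geqslant2$. For $1\leqslant i<j\leqslant n$, the \defn{comparator} $\cmp{i}{j}$ acts on a word $x=x_1\dots x_n$ of numbers by replacing $x_i$ by $\min(x_i,x_j)$ and $x_j$ by $\max(x_i,x_j)$. Its \defn{height} is $j-i$. It is \defn{short} if its height is one and \defn{long} otherwise. A \defn{network} is a sequence $N=c_1c_2\cdots c_\ell$ of comparators, applied from left to right, and $xN$ denotes its output on $x$. A word is \defn{sorted} if it is weakly increasing. We write
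\[
	\Fail(N)=\{x\in\{0,1\}^n \mid xN \text{ is not sorted}\}.
\]
Any interval of lines can be sorted by short comparators alone. The \defn{weight} of a binary word is its number of ones.

The \defn{thresholds} of a word are the binary words obtained by choosing a number $s$ and replacing the letters larger than $s$ by $1$ and the others by $0$. This replacement commutes with every comparator. Hence $N$ sorts a word if and only if it sorts all of its thresholds, and $N$ is a \defn{sorting network} if and only if $\Fail(N)=\emptyset$. The thresholds of a permutation form a maximal chain in $\{0,1\}^n$ under the componentwise order, and every maximal chain arises in this way.

\begin{definition}
Let $\mathcal{C}$ be a class of networks on $n$ lines. A \defn{test set} for $\mathcal{C}$ is a set of inputs such that every network in $\mathcal{C}$ which sorts these inputs is a sorting network. Let $\tau(\mathcal{C})$ (resp.\ $\rho(\mathcal{C})$) be the smallest size of a test set consisting of binary words (resp.\ permutations).
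\end{definition}

Since a permutation has $n-1$ nonconstant thresholds,
\begin{equation}
\label{equation.tau rho}
	\tau(\mathcal{C})\leqslant (n-1)\,\rho(\mathcal{C}).
\end{equation}
Let $\NN_2(n)$ be the class of networks on $n$ lines whose comparators have height at most two. Let $\NN_2(n,t)$ be the subclass with at most $t$ long comparators, counted with multiplicity.

\subsection{Isolating a set of words}
\label{section.isolation}

Single words would suffice for Theorem~\ref{theorem.main}, but larger sets are needed in Section~\ref{section.lower}.

\begin{definition}
\label{definition.isolate}
A network $N$ \defn{isolates} a nonempty set $X\subseteq\{0,1\}^n$ if $\Fail(N)=X$ and there are $a,b\geqslant0$ such that $xN=0^a\,10\,1^b$ for all $x\in X$. The set $X$ is \defn{$t$-isolable} if it is isolated by a network in $\NN_2(n,t)$.
\end{definition}

For a set of words $X$ and words $u,v$, we write $uXv=\{uxv\mid x\in X\}$.

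\begin{lemma}
\label{lemma.extension}
Let $X\subseteq\{0,1\}^m$ be $t$-isolable. Then:
\begin{enumerate}
\item $X0$ and $1X$ are $t$-isolable;
\item $X1$ and $0X$ are $(t+1)$-isolable.
\end{enumerate}
In each case, the new network has $m$ more comparators than the old one.
\end{lemma}

\begin{proof}
Reversing a word and exchanging $0$ and $1$ preserves sortedness and the form $0^a\,10\,1^b$. On $n$ lines, it turns the action of $\cmp{i}{j}$ into that of $\cmp{n+1-j}{n+1-i}$, which has the same height. It therefore suffices to treat $X0$ and $X1$.

Let $N$ isolate $X$ with output $e=0^a\,10\,1^b$, and set $p=a+1$. Apply $N$ to the first $m$ of $m+1$ lines. The result is a word $y\varepsilon$ with $\varepsilon\in\{0,1\}$. Here $y=e$ if the first $m$ letters of the input form a word of $X$, and $y$ is sorted otherwise. The network
\[
	I=\cmp{m}{m+1}\,\cmp{m-1}{m}\cdots\cmp{1}{2}
\]
sorts $y\varepsilon$ whenever $y$ is sorted.

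\smallskip\noindent
\textbf{(1):} The word $e1$ is sorted by the comparator $\cmp{p}{p+1}$ of $I$. On $e0$, the network $I$ first moves the last zero to line $p+2$, giving $0^a\,100\,1^b$. After that only $\cmp{p}{p+1}$ has an effect, and the output is $0^{a+1}\,10\,1^b$. Hence $NI$ isolates $X0$.

\smallskip\noindent
\textbf{(2):} Obtain $I'$ from $I$ by the replacement
\[
	\cmp{p+1}{p+2}\,\cmp{p}{p+1} \quad\longmapsto\quad \cmp{p}{p+2}\,\cmp{p+1}{p+2}.
\]
Both products sort the lines $p,p+1,p+2$, provided that the entry on line $p$ is at most the entry on line $p+1$. The earlier comparators of $I$ do not touch lines $p$ and $p+1$. So $I'$ agrees with $I$ on $y\varepsilon$ when $y$ is sorted. If $y=e$, then the two new comparators receive $0^a\,10\varepsilon\,1^b$. For $\varepsilon=0$, the comparator $\cmp{p}{p+2}$ sorts this word. For $\varepsilon=1$, the only comparator that could change it is $\cmp{p}{p+1}$, which does not occur in $I'$. Hence $NI'$ isolates $X1$.
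\end{proof}

\begin{proposition}
\label{proposition.single}
For every unsorted $x\in\{0,1\}^n$, there is a network $N_x\in\NN_2(n)$ with $\binom n2-1$ comparators, at most $n-2$ of them long, such that $\Fail(N_x)=\{x\}$. It can be computed from $x$ in polynomial time.
\end{proposition}

\begin{proof}
The empty network on two lines isolates $\{10\}$. The word $x$ contains $10$ as a consecutive subword. Add the remaining $n-2$ letters one at a time, using Lemma~\ref{lemma.extension}. This takes $2+3+\dots+(n-1)$ comparators, and each step adds at most one long comparator.
\end{proof}

\begin{example}
\label{example.K}
Starting from $10$, the network $\cmp13\cmp23$ isolates $\{101\}$. Appending a zero, we find that
\[
	K=\cmp13\cmp23\cmp34\cmp23\cmp12
\]
sorts every binary word of length four except $1010$, which it sends to $0101$.
\end{example}

\subsection{The smallest test sets}
\label{section.count}

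We can now answer the question of Chung and Ravikumar.

\begin{theorem}
\label{theorem.main}
For all $n\geqslant2$,
\[
	\tau(\NN_2(n))=2^n-n-1 \qquad\text{and}\qquad \rho(\NN_2(n))=\binom{n}{\lfloor n/2\rfloor}-1.
\]
\end{theorem}

\begin{proof}
The $2^n-n-1$ unsorted binary words form a test set. By Proposition~\ref{proposition.single}, every binary test set contains all of them. For the same reason, each unsorted binary word is a threshold of some member of any test set of permutations. A permutation has exactly one threshold of weight $\lfloor n/2\rfloor$, and exactly one word of this weight is sorted. This gives the lower bound on $\rho$.

The upper bound on $\rho$ holds for all networks~\cite{ChungRavikumar.1990}. We recall why, using the bracketing rule of Greene and Kleitman~\cite{GreeneKleitman.1976}. In a binary word, repeatedly pair a $1$ with a $0$ directly to its right, skipping letters that are already paired. The unpaired letters read $0^r1^s$. The words with a given set of $q$ pairs form a chain with one word of each weight $q,q+1,\dots,n-q$. So these chains partition $\{0,1\}^n$ into $\binom{n}{\lfloor n/2\rfloor}$ parts. The chain with $q=0$ consists of the sorted words, and each other chain is tested by one permutation.
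\end{proof}

\begin{example}
For $n=4$, the chains of unsorted words are
\[
	\{1000,1001,1011\},\quad \{0100,0101,1101\},\quad \{0010,0110,1110\},\quad \{1010\},\quad \{1100\}.
\]
They are tested by $4123$, $2413$, $2341$, $3142$, and $3412$. No four permutations suffice at height two.
\end{example}

Every comparator of height two is needed for the first equality in Theorem~\ref{theorem.main}.

\begin{corollary}
\label{corollary.threshold}
Let $n\geqslant3$, let $\Gamma$ be a set of comparators, and let $\NN_\Gamma$ be the class of networks built from $\Gamma$. Then $\tau(\NN_\Gamma)=2^n-n-1$ if and only if $\Gamma$ contains all comparators of height at most two.
\end{corollary}

\begin{proof}
The condition is sufficient by Proposition~\ref{proposition.single}. If $\cmp{i}{i+1}\notin\Gamma$, then no network in $\NN_\Gamma$ sorts $0^{i-1}\,10\,1^{n-i-1}$, so this word alone is a test set. Suppose that $\cmp{i}{i+2}\notin\Gamma$, and let
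\[
	u=0^{i-1}\,100\,1^{n-i-2},\qquad v=0^{i-1}\,010\,1^{n-i-2}.
\]
A comparator of $\Gamma$ either fixes $u$ or sends it to $v$. The only comparator that changes $v$ is $\cmp{i+1}{i+2}$, and it sorts $v$. A network in $\NN_\Gamma$ that sorts $u$ thus contains $\cmp{i+1}{i+2}$ and sorts $v$. Hence $v$ need not be tested.
\end{proof}

\section{Lattice paths and tropical inequalities}
\label{section.paths}

The networks in this section have arbitrary height. In Section~\ref{section.histories}, we express $\Fail(N)$ by systems of tropical inequalities. In Section~\ref{section.ascents}, we show that a solvable system with few inequalities has a solution of a simple form.

\subsection{Histories}
\label{section.histories}

A \defn{path} is a function $S\colon\{0,1,\dots,n\}\to\mathbb{Z}$ whose increments $x_d=S(d)-S(d-1)$ lie in $\{0,1\}$. We call $x_1\dots x_n$ the \defn{word} of $S$. It determines $S$ up to an additive constant. Paths are compared pointwise, and the pointwise maximum of two paths is a path.

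Comparators act on paths compatibly with their action on words. If $x_i=1$ and $x_j=0$, then $\cmp{i}{j}$ \defn{fires} and lowers each of $S(i),\dots,S(j-1)$ by one. Otherwise it does nothing. In particular, $S(0)$ and $S(n)$ never change. Checking the four values of $x_ix_{i+1}$ shows that the short comparator $\cmp{i}{i+1}$ acts by
\begin{equation}
\label{equation.short}
	S(i)\longmapsto \max\bigl(S(i-1),\,S(i+1)-1\bigr).
\end{equation}
Hence short comparators preserve the order on paths, and they commute with maxima and with the addition of constants. A long comparator becomes equally simple once we know whether it fires.

\begin{definition}
\label{definition.history}
A \defn{history} $h$ of $N=c_1\cdots c_\ell$ assigns to each long comparator $c_r=\cmp{i}{j}$ one row of the following table that is allowed for its height. The last column expresses the condition on the letters in terms of the path $U$ that enters the comparator.
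\[
\begin{array}{c|c|c|l}
\text{height} & \text{letters} & \text{fires} & \text{inequalities}\\ \hline
\geqslant2 & x_i=0 & \text{no} & U(i)\leqslant U(i-1)\\
\geqslant2 & x_j=1 & \text{no} & U(j-1)+1\leqslant U(j)\\
2 & x_ix_{i+1}x_{i+2}=100 & \text{yes} & \max(U(i-1)+1,\,U(i+2))\leqslant U(i)\\
2 & x_ix_{i+1}x_{i+2}=110 & \text{yes} & \max(U(i-1)+2,\,U(i+2))\leqslant U(i+1)\\
\geqslant3 & x_i=1,\ x_j=0 & \text{yes} & U(i-1)+1\leqslant U(i),\quad U(j)\leqslant U(j-1)
\end{array}
\]
\end{definition}

Given $h$, define maps $\Lambda_0,\dots,\Lambda_\ell\colon\mathbb{Z}^{n+1}\to\mathbb{Z}^{n+1}$ as follows. The map $\Lambda_0$ is the identity. If $c_r$ is short, then $\Lambda_r$ is $\Lambda_{r-1}$ followed by~\eqref{equation.short}. If $c_r=\cmp{i}{j}$ is long and fires according to $h$, then $\Lambda_r$ is $\Lambda_{r-1}$ followed by subtracting one from the coordinates $i,\dots,j-1$. Otherwise $\Lambda_r=\Lambda_{r-1}$.

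For $1\leqslant d<n$, let $\Sigma(h,d)$ be the following system of inequalities in $S$:
\begin{itemize}
\item for each long comparator $c_r$, the inequalities of its row, with $U=\Lambda_{r-1}(S)$;
\item the inequality $\max(U(d-1)+1,\,U(d+1))\leqslant U(d)$, with $U=\Lambda_\ell(S)$.
\end{itemize}
A \defn{tropical form} is a function $S\mapsto\max_{e\in E}(S(e)+a_e)$, where $E\subseteq\{0,\dots,n\}$ is nonempty and $a_e\in\mathbb{Z}$. Every coordinate of every $\Lambda_r$ is a tropical form. So both sides of each inequality in $\Sigma(h,d)$ are tropical forms.

\begin{lemma}
\label{lemma.system}
The word of a path $S$ lies in $\Fail(N)$ if and only if $S$ satisfies $\Sigma(h,d)$ for some $h$ and $d$.
\end{lemma}

\begin{proof}
Suppose that $S$ satisfies $\Sigma(h,d)$. We show by induction that $\Lambda_r(S)=Sc_1\cdots c_r$. For a short comparator $c_r$, this is~\eqref{equation.short}. For a long one, $\Lambda_{r-1}(S)$ is the path entering $c_r$, so the inequalities guarantee that $c_r$ behaves as $h$ prescribes. The last inequality then says that the output has the letters $10$ on lines $d$ and $d+1$.

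Conversely, suppose that the output has $10$ on lines $d$ and $d+1$. For each long comparator, at least one allowed row of the table describes the letters it receives. These rows form a history $h$ such that $S$ satisfies $\Sigma(h,d)$.
\end{proof}

\subsection{Inputs with few ascents}
\label{section.ascents}

For a binary word $x$, let $\asc(x)$ be the number of \defn{ascents}, that is, of positions $d$ with $x_dx_{d+1}=01$. With the convention $x_0=1$ and $x_{n+1}=0$, set
\[
	\Des(x)=\{d\mid 0\leqslant d\leqslant n,\ x_dx_{d+1}=10\}.
\]
The factors $10$ and $01$ alternate in the word $1x0$, so $|\Des(x)|=\asc(x)+1$.

The proof of the next lemma keeps one maximizing term for each inequality, as in the tropical Carath\'eodory theorem~\cite{DevelinSturmfels.2004}.

\begin{lemma}
\label{lemma.witness}
Let $A_s,B_s$ be tropical forms for $1\leqslant s\leqslant q$, where $q\geqslant1$. If some path satisfies all inequalities $A_s\leqslant B_s$, then so does a path whose word has at most $q-1$ ascents.
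\end{lemma}

\begin{proof}
Let $S$ be a path satisfying the inequalities, and let $e_s$ be an index that attains the maximum in $B_s(S)$. The lowest path with value $S(e)$ at $e$ is
\[
	C_e(d)=S(e)-\max(e-d,0),
\]
and its word is $1^e0^{n-e}$. Put $S'=\max_s C_{e_s}$. Then $S'\leqslant S$, with equality at every $e_s$. Therefore
\[
	A_s(S')\leqslant A_s(S)\leqslant B_s(S)\leqslant B_s(S').
\]

Let $x'$ be the word of $S'$ and let $d\in\Des(x')$. Choose $s$ with $C_{e_s}(d)=S'(d)$. If $d>0$, then $C_{e_s}(d-1)\leqslant S'(d-1)=C_{e_s}(d)-1$, which forces $e_s\geqslant d$. If $d<n$, then $C_{e_s}(d+1)\leqslant S'(d+1)=C_{e_s}(d)$, which forces $e_s\leqslant d$. The same inequalities on $e_s$ are trivial for $d=0$ and $d=n$, respectively. Hence $\Des(x')\subseteq\{e_1,\dots,e_q\}$.
\end{proof}

\begin{theorem}
\label{theorem.ascents}
Let $N$ have $t$ comparators of height two and $t'$ comparators of larger height. Then $N$ is a sorting network if and only if it sorts all binary words with at most $t+2t'$ ascents.
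\end{theorem}

\begin{proof}
Each system $\Sigma(h,d)$ has at most $t+2t'+1$ inequalities. If $\Fail(N)$ is nonempty, then by Lemmas~\ref{lemma.system} and~\ref{lemma.witness} it contains a word with at most $t+2t'$ ascents.
\end{proof}

\begin{remark}
\label{remark.primitive}
The words without ascents are the thresholds $1^k0^{n-k}$ of $w_0$. So the case $t=t'=0$ is the theorem of Floyd and de Bruijn. For $0<k<n$, each of these words is $0$-isolable by Lemma~\ref{lemma.extension}(1). Thus $\tau(\NN_2(n,0))=n-1$ and $\rho(\NN_2(n,0))=1$.
\end{remark}

\section{Networks with few long comparators}
\label{section.few}

In this section, we find the order of growth of the smallest test sets for $\NN_2(n,t)$, where $t\geqslant1$. Theorem~\ref{theorem.ascents} gives a test set of $O(n^{2t+1})$ binary words for fixed $t$. We improve this in Section~\ref{section.upper} and prove a matching lower bound in Section~\ref{section.lower}.

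\subsection{The upper bound}
\label{section.upper}

Once a network in $\NN_2(n,t)$ sorts $w_0$, its output depends only on the part of the input path that is close to the highest path with the same endpoints.

\begin{lemma}
\label{lemma.floor}
Suppose that $N\in\NN_2(n,t)$ sorts $1^k0^{n-k}$, and let $T(d)=\min(d,k)$ be the path of this word. Let $S$ and $S'$ be paths with value $0$ at $0$ and value $k$ at $n$. If
\[
	\max(S,\,T-3t)=\max(S',\,T-3t),
\]
then $SN=S'N$.
\end{lemma}

\begin{proof}
Write $N=c_1\cdots c_\ell$ and $N_r=c_1\cdots c_r$. Let $t_r$ be the number of long comparators in $N_r$, and let $\overline{N}_r$ be the network obtained by deleting them. Define the path
\[
	G_r=T\overline{N}_r-3t+2t_r.
\]
We claim that, for all $r$,
\begin{equation}
\label{equation.floor}
	\max(SN_r,\,G_r)=\max(S'N_r,\,G_r).
\end{equation}
For $r=0$ this is the hypothesis. If $c_r$ is short, then $G_r=G_{r-1}c_r$, and the claim follows by induction because $c_r$ commutes with maxima.

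Now let $c_r=\cmp{i}{i+2}$. Write $U=SN_{r-1}$, $U'=S'N_{r-1}$, and $G=G_{r-1}$, so that $G_r=G+2$. By induction $\max(U,G)=\max(U',G)$, and hence $\max(U,G+2)=\max(U',G+2)$. The comparator changes only the coordinates $i$ and $i+1$, so it remains to check~\eqref{equation.floor} there.

\smallskip\noindent
\textbf{Case (1):} Both $U$ and $U'$ are at most $G+2$ at $i$ and at $i+1$. Comparators never raise a path, so both sides of~\eqref{equation.floor} equal $G+2$ at these coordinates.

\smallskip\noindent
\textbf{Case (2):} One of the two paths, say $U$, is at least $G+3$ at $i$ or at $i+1$. The difference $U-G$ changes by at most one in each step. Hence $U>G$ at all of $i-1,i,i+1,i+2$, and so $U'=U$ at these four coordinates. They determine whether $c_r$ fires. Therefore $Uc_r$ and $U'c_r$ agree at $i$ and $i+1$.

\smallskip
This proves~\eqref{equation.floor}. A long comparator lowers each coordinate by at most one, while short comparators preserve order and commute with constants. By induction, $T\overline{N}_r-t_r\leqslant TN_r$. Since $t_\ell\leqslant t$, we obtain $G_\ell\leqslant TN$. The word of $TN$ is sorted, so $TN$ is the lowest path with its endpoints. Thus $SN\geqslant G_\ell$ and $S'N\geqslant G_\ell$, and~\eqref{equation.floor} for $r=\ell$ reads $SN=S'N$.
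\end{proof}

\begin{definition}
\label{definition.frame}
The \defn{frame} of a binary word $x$ is the pair $(Z,O)$, where $Z$ is the set of positions of its first $3t$ zeros and $O$ is the set of positions of its last $3t$ ones. If there are fewer zeros or ones, all of them are taken. Set $\alpha=\max Z$ if $|Z|=3t$, and $\alpha=n$ otherwise. Set $\beta=\min O$ if $|O|=3t$, and $\beta=1$ otherwise. Let $\widehat{x}$ be obtained from $x$ by arranging the letters in the positions $d$ with $\alpha<d<\beta$, if there are any, in weakly decreasing order.
\end{definition}

\begin{example}
Let $t=1$ and $x=1^20^51^60^2$. Then $Z=\{3,4,5\}$, $O=\{11,12,13\}$, and
\[
	x=11\,000\,\underline{00111}\,111\,00,\qquad \widehat{x}=11\,000\,\underline{11100}\,111\,00.
\]
\end{example}

\begin{proposition}
\label{proposition.upper}
For $t\geqslant1$, we have $\rho(\NN_2(n,t))\leqslant 2^{6t(t+1)}(n+1)^{t+1}+1$.
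\end{proposition}

\begin{proof}
The frame of $x$ determines $\alpha$, $\beta$, and all letters of $x$ in positions $d\leqslant\alpha$ or $d\geqslant\beta$. So, as $x$ ranges over the words with a given frame, the words $\widehat{x}$ agree outside one interval and have the form $1^r0^s$ inside it. They form a chain, and hence they are thresholds of one permutation. Choose such a permutation for each frame of a word with at most $t$ ascents, and add $w_0$.

We show that this is a test set. Suppose that $N\in\NN_2(n,t)$ sorts $w_0$ but is not a sorting network. By Theorem~\ref{theorem.ascents}, there is $x\in\Fail(N)$ with $\asc(x)\leqslant t$. Let $k$ be its weight. The paths of $x$ and $\widehat{x}$ starting at $0$ can differ only at coordinates $d$ with $\alpha<d<\beta$. For such $d$, both words have at least $3t$ zeros among their first $d$ letters and at least $3t$ ones among the others. So both paths are at most $\min(d,k)-3t$ at $d$. Lemma~\ref{lemma.floor} gives $\widehat{x}N=xN$, and $N$ fails on the permutation chosen for the frame of $x$.

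It remains to count the frames. The set $\Des(x)$ is nonempty and has at most $t+1$ elements, which leaves at most $(n+1)^{t+1}$ possibilities. Each maximal run of zeros begins directly after an element of $\Des(x)$, and each maximal run of ones ends at an element of $\Des(x)$. Therefore
\[
	Z\subseteq\bigcup_{d\in\Des(x)}\{d+1,\dots,d+3t\},\qquad
	O\subseteq\bigcup_{d\in\Des(x)}\{d-3t+1,\dots,d\}.
\]
Given $\Des(x)$, there are at most $2^{3t(t+1)}$ choices for each of $Z$ and $O$.
\end{proof}

\subsection{The lower bound}
\label{section.lower}

A single long comparator is enough to detect the weight of the input together with its first two and last two letters.

\begin{lemma}
\label{lemma.core}
For all $r,s\geqslant0$, the set
\[
	X_{r,s}=\{10\,u\,10\mid u \text{ is a binary word with $r$ zeros and $s$ ones}\}
\]
is $1$-isolable.
\end{lemma}

\begin{proof}
Put $n=r+s+4$ and $m=r+2$. Call lines $1,\dots,m$ the left part and lines $m+1,\dots,n$ the right part. Consider the following network, in which all sorting is done by short comparators.
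\begin{enumerate}
\item Sort lines $3,\dots,n-2$.
\item Sort lines $2,\dots,m$ and sort lines $m+1,\dots,n-1$.
\item Sort lines $1,\dots,m-1$ and sort lines $m+2,\dots,n$.
\item Apply the network $K$ of Example~\ref{example.K} to the central lines $m-1,m,m+1,m+2$.
\item Sort the left part and sort the right part.
\end{enumerate}
Its only long comparator is the one in $K$.

After Step~(3), line $m$ holds $0$ exactly when lines $2,\dots,m$ all held $0$ after Step~(1). In that case line $m-1$ holds the first letter of the input. Symmetrically, line $m+1$ holds $1$ exactly when lines $m+1,\dots,n-1$ all held $1$ after Step~(1), and then line $m+2$ holds the last letter of the input. Hence the central lines read $1010$ if and only if the input lies in $X_{r,s}$. For such an input, Step~(4) turns $0^r\,1010\,1^s$ into $0^{r+1}\,10\,1^{s+1}$, and Step~(5) has no effect.

Now take any other input. After Step~(1), let $\lambda$ be the number of ones in the left part and $\mu$ the number of zeros in the right part. Since lines $3,\dots,n-2$ are sorted, $\min(\lambda,\mu)\leqslant2$. Steps~(2) and~(3) bring the two largest entries of the left part and the two smallest entries of the right part to the central lines. These lines then contain $\min(\lambda,2)$ ones on the left and $\min(\mu,2)$ zeros on the right. Step~(4) sorts them, and so it transfers $\min(\lambda,\mu,2)=\min(\lambda,\mu)$ ones from left to right. Afterwards the left part has no ones or the right part has no zeros. In both cases Step~(5) sorts the word.
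\end{proof}

\begin{proposition}
\label{proposition.lower}
For $t\geqslant1$, we have $\tau(\NN_2(n,t))\geqslant\binom{n-1}{t+2}$.
\end{proposition}

\begin{proof}
We may assume that $n\geqslant t+3$. Consider the subsets $vX_{r,s}0^c$ of $\{0,1\}^n$, where $r,s,c\geqslant0$ and $v$ is a word with exactly $t-1$ zeros. By Lemmas~\ref{lemma.extension} and~\ref{lemma.core}, they are $t$-isolable. So every binary test set meets each of them.

These sets are pairwise disjoint. Indeed, in a word of $vX_{r,s}0^c$ the $t$-th zero is in position $|v|+2$ and the last one is in position $n-c-1$. This determines $v$ and $c$, and then $r$ and $s$. The word $v$ is specified by the lengths of its $t$ possibly empty runs of ones. Together with $r,s,c$, these are $t+3$ nonnegative integers with sum $n-t-3$. There are $\binom{n-1}{t+2}$ such tuples.
\end{proof}

\begin{theorem}
\label{theorem.few}
For each fixed $t\geqslant1$,
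\[
	\tau(\NN_2(n,t))=\Theta(n^{t+2}) \qquad\text{and}\qquad \rho(\NN_2(n,t))=\Theta(n^{t+1}).
\]
\end{theorem}

\begin{proof}
Combine Propositions~\ref{proposition.upper} and~\ref{proposition.lower} with~\eqref{equation.tau rho}.
\end{proof}

By Remark~\ref{remark.primitive}, the first long comparator raises both exponents by two, whereas each further one raises them by one.

\section{Results on the complexity of recognition}
\label{section.complexity}

In this section, the network is given explicitly and we ask whether it sorts. Section~\ref{section.hardness} treats height two. In Section~\ref{section.fpt}, we allow arbitrary height and take the number of long comparators as a parameter.

We use the NP-completeness of 3-SAT. We also use that, under the Exponential Time Hypothesis (ETH), 3-SAT cannot be solved in time $2^{o(M)}$, where $M$ is the total number of variables and clauses~\cite{IPZ.2001}.

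\subsection{Hardness at height two}
\label{section.hardness}

Let $C$ be a network and let $y$ be an unsorted binary word. By Proposition~\ref{proposition.single},
\begin{equation}
\label{equation.image}
	\Fail(CN_y)=\{x\in\{0,1\}^n\mid xC=y\}.
\end{equation}
So it suffices to show that it is hard to decide whether $y$ is an output of $C$. For this we run $C$ backwards. The \defn{backward step} $\langle i,j\rangle$ aborts if line $i$ holds $1$ and line $j$ holds $0$. Otherwise, it either exchanges the two entries or leaves them in place. Its possible results are exactly the preimages of the current word under $\cmp{i}{j}$. Hence $y$ is an output of $c_1\cdots c_\ell$ if and only if the backward steps for $c_\ell,\dots,c_1$ can be carried out from $y$ without aborting.

We first ignore heights and let backward steps act on named binary registers. Let $\Phi$ be a nonempty formula in conjunctive normal form with three literals per clause. For each variable $v$, take registers $(v,\bar{v})$ with initial values $(0,1)$. For each clause, take three new registers $(s_1,s_2,s_3)$ with initial values $(0,0,1)$. The \defn{program} of $\Phi$ first performs $\langle v,\bar{v}\rangle$ for every variable. Then, for each clause $l_1\vee l_2\vee l_3$, it performs
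\[
	\langle s_1,s_3\rangle,\quad \langle s_2,s_3\rangle,\quad
	\langle s_1,l_1\rangle,\quad \langle s_2,l_2\rangle,\quad \langle s_3,l_3\rangle,
\]
where $l_j$ also denotes the register of that literal.

\begin{lemma}
\label{lemma.program}
The program of $\Phi$ can be run without aborting if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
The steps $\langle v,\bar{v}\rangle$ choose an arbitrary truth assignment. The first two steps of a clause never abort. They leave exactly one $s_j$ equal to $1$, and any $j$ can be chosen.

If the assignment satisfies $\Phi$, choose $j$ in each clause so that $l_j$ is true, and make no exchanges in the last three steps. This run does not abort. Conversely, once the assignment is chosen, literal registers occur only as second arguments, so their values never increase. In a run that does not abort, the chosen literal of each clause has value $1$ when it is tested. Hence it is true under the assignment.
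\end{proof}

\begin{theorem}
\label{theorem.coNP}
Deciding whether a network of height at most two is a sorting network is coNP-complete. Under ETH, it cannot be decided in time $2^{o(n)}$, even for networks with $O(n^2)$ comparators.
\end{theorem}

\begin{proof}
A word of $\Fail(N)$ certifies that $N$ does not sort, so the problem is in coNP. For hardness, we simulate the program of $\Phi$ by backward steps of height at most two.

Suppose that the program has $R$ registers and $q$ steps, and let $n=4q+2R+1$. Let $y$ be the word with the initial values of the registers on the even lines $4q+2,\dots,4q+2R$ and zeros elsewhere. It contains a $1$ and ends in $0$, so it is unsorted. Throughout the simulation, every line that does not carry a register holds $0$.

For a line $p$, let $p^+$ be the smallest odd number larger than $p$. Suppose that $p'\in\{p-1,p-2\}$ and that lines $p'$ and $p^+$ hold $0$. Consider the two steps
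\begin{equation}
\label{equation.move}
	\langle p',p\rangle,\quad \langle p,p^+\rangle.
\end{equation}
If line $p$ holds $0$, they change nothing and do not abort. If it holds $1$, the second step aborts exactly when the first step makes no exchange. So there is exactly one result without aborting: the value on line $p$ moves to line $p'$, and line $p$ is left with $0$.

Now suppose that all registers are on even lines. By repeating~\eqref{equation.move}, a register on line $p$ can be moved to any unoccupied even line $f<p$ along
\[
	p\to p-1\to p-3\to\cdots\to f+1\to f.
\]
No other register is touched. To simulate the $r$-th step $\langle a,b\rangle$ of the program, set $f=4(q-r+1)$. Lines $f$ and $f-2$ are to the left of all registers. Move $b$ to line $f$, move $a$ to line $f-2$, and perform $\langle f-2,f\rangle$.

We obtain $O(n^2)$ backward steps of height at most two. Let $C$ consist of the corresponding comparators in reverse order. By Lemma~\ref{lemma.program} and~\eqref{equation.image}, the network $CN_y\in\NN_2(n)$ sorts if and only if $\Phi$ is unsatisfiable. It is computable in polynomial time and has $O(n^2)$ comparators. Since $n=O(M)$, both statements follow.
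\end{proof}

\subsection{Arbitrary height}
\label{section.fpt}

By Theorem~\ref{theorem.few}, the number of tests has an exponent that grows with $t$. An algorithm that reads the network can avoid this.

\begin{theorem}
\label{theorem.fpt}
Whether a network with $n$ lines, $\ell$ comparators, and $t$ long comparators of arbitrary heights is a sorting network can be decided in time $4^t(n+\ell)^{O(1)}$. Under ETH, it cannot be decided in time $2^{o(t)}(n+\ell)^{O(1)}$.
\end{theorem}

\begin{proof}
There are at most $4^t$ histories. By Lemma~\ref{lemma.system}, it suffices to decide in polynomial time whether a given system $\Sigma(h,d)$ is satisfied by a path. Its tropical forms are computed in polynomial time from the recursion for $\Lambda_r$. Add the inequalities $S(e-1)\leqslant S(e)$ and $S(e)-1\leqslant S(e-1)$ for $1\leqslant e\leqslant n$, so that the integer solutions are exactly the required paths. Solutions are preserved by adding a constant. Thus, if a solution exists, there is one, say $S^*$, with values in $\{0,\dots,n\}$.

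We use the usual descent method for systems of tropical inequalities (compare~\cite{CuninghameGreenButkovic.2003}). Start with $S(e)=n$ for all $e$. As long as some inequality $A(S)\leqslant B(S)$ is violated, choose an index $e$ attaining the maximum in $A(S)$ and decrease $S(e)$ by one. Stop when all inequalities hold or when a value becomes negative. This takes at most $(n+1)^2$ rounds.

If $S^*$ exists, then $S\geqslant S^*$ throughout. Indeed, if $S\geqslant S^*$ and the chosen index had $S(e)=S^*(e)$, we would get
\[
	A(S)\leqslant A(S^*)\leqslant B(S^*)\leqslant B(S),
\]
although this inequality is violated. So the procedure finds a solution whenever there is one.

For the lower bound, place the registers of the program of $\Phi$ on consecutive lines: first the triples $s_1,s_2,s_3$ and then the pairs $v,\bar{v}$. Their initial values form an unsorted word $y$. In every step of the program the first argument is to the left of the second, so the reversed program is a network $C$. The network $CN_y$ has $O(M)$ lines, $O(M^2)$ comparators, and $O(M)$ long comparators. By Lemma~\ref{lemma.program} and~\eqref{equation.image}, it sorts if and only if $\Phi$ is unsatisfiable.
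\end{proof}

\begin{remark}
The proof of Lemma~\ref{lemma.floor} uses that the heights are bounded. For networks with a fixed number $t\geqslant1$ of long comparators of unrestricted height, Proposition~\ref{proposition.lower} and Theorem~\ref{theorem.ascents} place the size of a smallest binary test set between $\Omega(n^{t+2})$ and $O(n^{4t+1})$. We have not determined the exponent in this case.
\end{remark}

\end{document}
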